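\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Price of Look-Ahead for Online Independent Sets\\ in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much an online algorithm gains from look-ahead when it searches for a large independent set in $\G(n,p)$. Let $b=1/(1-p)$ and $L=\log_b(np)$. In the model of Gamarnik, K{\i}z{\i}lda\u{g} and Warnke, a $c$-restricted algorithm may query future edges, provided that at most $cL^2$ of the queried pairs lie inside its output. For $0<\eps<1$ they showed that size $(1+\eps)L$ is out of reach when $c=\eps^2/8$, and attainable for constant $p$ when $c=3\eps$.

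We prove that the critical budget is $c=2\eps$, and we find the optimal success probability below it. For all $\eps>0$ and $c\ge0$, the best $c$-restricted algorithm reaches size $(1+\eps)L$ with probability $(np)^{-\xi L}$, where
\[
\xi=\tfrac12\bigl(\eps^2-\min\{c/2,1,\eps\}^2\bigr)+o(1)
\]
whenever $np\to\infty$ and $L\to\infty$. We also obtain the second-order term of the attainable size. For constant $p$ and $0<c<2$ this size is $(1+c/2)\log_b n-(1-c/2)\log_b\log_b n+O(1)$. For $p=1-n^{-\theta}$ with $2/\theta\notin\mathbb Z$, where $L$ stays bounded, we find the exact number of queries needed. The impossibility results all rest on one inequality for correlated runs of the algorithm, which accounts for every queried pair once.
\end{abstract}

\section{Introduction}
This paper concerns online algorithms that look for a large independent set in the Erd\H{o}s--R\'enyi random graph $\G(n,p)$. Write
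\[
b:=1/(1-p)\qquad\text{and}\qquad L:=\log_b(np).
\]
When $np$ and $L$ are large, the independence number is about $2L$ with high probability (whp)~\cite{BE,Frieze}, while the greedy algorithm stops at about $L$~\cite{GM}. Karp~\cite{Karp} asked in 1976 whether an efficient algorithm can reach $(1+\eps)L$ in the dense case.

Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW} studied this question for online algorithms with look-ahead. Such an algorithm probes the vertices one at a time, sees the edges to earlier vertices, and accepts or rejects each vertex on the spot. It may also query any other pairs, but it pays for each queried pair that ends up inside its output. It is \emph{$c$-restricted} if it pays for at most $cL^2$ pairs. Its running time is unlimited.

The main theorem of~\cite{GKW} states that, for $0<\eps\le1$ and $c=\eps^2/8$, such an algorithm reaches size $(1+\eps)L$ with probability at most $(np)^{-\eps^2L/64}$. For constant $p$ and $\eps<1$, the same paper gives a $3\eps$-restricted algorithm that succeeds whp; the calculation there in fact yields $2\eps+o(1)$. These two budgets are not of the same order in $\eps$, which leaves the following question.
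\begin{center}
\emph{What budget is needed to reach $(1+\eps)L$, and how likely is success with a smaller one?}
\end{center}
We answer both parts, for every edge-probability covered by~\cite{GKW}.

\subsection{Prior Work}
\paragraph{Overlap Gaps} Gamarnik and Sudan~\cite{GS} used the overlaps of large independent sets to bound the performance of local algorithms on sparse random graphs. The sharp threshold $L$ was established by Rahman and Vir\'ag~\cite{RV} for local algorithms and by Wein~\cite{Wein} for low-degree polynomials. Wein exposes a sequence of independent sets one by one and counts the vertices of each that lie outside the union of its predecessors. We use the same bookkeeping.

\paragraph{Online Algorithms} The proof in~\cite{GKW} runs the algorithm up to a stopping time, continues it on several graphs that agree on everything revealed so far, and applies Jensen's inequality. We keep this framework. It has since been carried over to balanced independent sets in bipartite graphs~\cite{DKM}, to hypergraphs~\cite{DDKMS}, and to common induced subgraphs~\cite{GRS}. The paper~\cite{DKM} also beats the online threshold using future queries, and~\cite{DDKMS} conjectures that this is possible in hypergraphs. For induced matchings without look-ahead, \cite{DKMMW} replaces the correlated graphs by a direct first moment bound. To our knowledge, none of this work narrows the gap between the two budgets above. A different model, which limits the total number of queries but lets decisions wait, is studied in~\cite{FGNRT}.

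\subsection{Summary of Contributions}
\paragraph{The Budget and the Success Probability} Our main result gives the whole trade-off between size, budget and probability.
\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:size}]
For $0\le c\le 2$, the largest size that a $c$-restricted online algorithm can attain whp is about $(1+c/2)L$. For $\eps>c/2$, the best probability of reaching $(1+\eps)L$ is $(np)^{-(\eps^2/2-c^2/8+o(1))L}$.
\end{theorem}
Thus hardness extends from $c=\eps^2/8$ to every $c<2\eps$, and the algorithm of~\cite{GKW} is asymptotically optimal. At $c=\eps^2/8$ the exponent $\eps^2/64$ improves to its true value $\eps^2/2-\eps^4/512$.

\paragraph{The Second-Order Term} For a fixed $c$ we locate the attainable size to within $O(1/p)$ vertices. This also decides the critical case $c=2\eps$.
\begin{theorem}[Informal version of Theorem~\ref{thm:second}]
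For constant $p$ and $0<c<2$, the largest size that a $c$-restricted online algorithm can attain whp is $(1+c/2)\log_b n-(1-c/2)\log_b\log_b n+O(1)$.
\end{theorem}

\paragraph{Very Dense Graphs} If $p=1-n^{-\theta}$ with $\theta$ fixed, then $L$ is bounded and rounding matters. Our method then gives the required number of queries exactly (Theorem~\ref{thm:verydense}).

\section{Setup and Main Results}
\subsection{Online Algorithms with Look-Ahead: Formal Definition}
The model is that of~\cite[Definition~2.1]{GKW}.
\begin{definition}\label{def:online}
An \emph{online algorithm} $\cA$ processes a graph $G$ on $[n]$ in $n$ rounds. Its choices may depend on the pairs revealed so far and on a random seed independent of $G$. In round $t$ it
\begin{enumerate}\itemsep0pt
\item \emph{probes} a new vertex $v_t$, which reveals the status of all pairs $\{v_i,v_t\}$ with $i<t$;
\item \emph{queries} an arbitrary set $S_t$ of pairs, which reveals their status;
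\item \emph{accepts} or rejects $v_t$ irrevocably, keeping the set of accepted vertices independent.
\end{enumerate}
The output $\cA(G)$ is the set of accepted vertices. The \emph{charge} is the number of pairs of $S_1\cup\dots\cup S_n$ contained in $\cA(G)$. The algorithm has \emph{budget} $q$ if its charge never exceeds $q$, and it is \emph{$c$-restricted} if it has budget $cL^2$.
\end{definition}
For $G\sim\G(n,p)$ we study the optimal success probability
\[
\Pi(k,q):=\sup\bigl\{\Pr[\,|\cA(G)|\ge k\,]:\ \cA\text{ is an online algorithm with budget }q\bigr\}.
\]
Logarithms without a base are natural, and $z_+:=\max\{z,0\}$. We put
\[
\lambda:=\log b,\qquad \ell:=\log(np),\qquad u:=\log_b\ell,\qquad \Delta:=1+u,\qquad \delta:=\frac{\Delta}{L}=\frac1L+\frac{\log\ell}{\ell},
\]
so that $L=\ell/\lambda$. As in~\cite{GKW}, the edge-probability $p=p(n)$ ranges over
\begin{equation}\label{eq:range}
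d/n\le p\le 1-n^{-1/d},
\end{equation}
where $d$ is a large constant. In this range $\delta\le(1+\log\log d)/\log d$, see Lemma~\ref{lem:basic}. In the statements below, $o(1)$ terms tend to zero as $n\to\infty$, uniformly in $p$.

\subsection{Main Results}
\begin{theorem}\label{thm:main}
There are absolute constants $C,d$ with the following property. Let $p$ satisfy~\eqref{eq:range}, let $c\ge0$ and $0\le\eps\le\ell$, and put $\gamma:=\min\{c/2,1,\eps\}$. Then
\[
\Pi\bigl((1+\eps)L,\;cL^2\bigr)=(np)^{-\xi L},\qquad\text{where}\qquad
\Bigl|\xi-\frac{\eps^2-\gamma^2}{2}\Bigr|\le C\delta(\eps+\delta).
\]
\end{theorem}
The parameters $\eps$ and $c$ may depend on $n$. Our upper bounds on $\Pi(k,q)$ use the budget only on successful runs: they bound the probability that an arbitrary online algorithm outputs at least $k$ vertices with charge at most $q$.

\begin{coro}\label{cor:size}
There are absolute constants $C,d$ such that, for $p$ satisfying~\eqref{eq:range} and any $q=q(n)\ge0$, the number $k_q:=L+\min\{q/(2L),L\}$ satisfies
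\[
\Pi(k_q-C\Delta,\,q)=1-o(1)\qquad\text{and}\qquad\Pi(k_q+C\Delta,\,q)=o(1).
\]
\end{coro}
So each vertex beyond the greedy threshold costs about $2L$ charged pairs. For constant $p$ the error $\Delta$ is $O(\log\log n)$.

\subsection{The Second-Order Term and the Critical Budget}
\begin{theorem}\label{thm:second}
For each $c\in(0,2)$ there are constants $K,d$ such that, for $p$ satisfying~\eqref{eq:range}, the number
\[
k^*:=(1+c/2)L-(1-c/2)\log_b\log(np)
\]
satisfies
\[
\Pi(k^*-K/p,\,cL^2)=1-o(1)\qquad\text{and}\qquad\Pi(k^*+K/p,\,cL^2)\le(np)^{-1/p}\le 1/n.
\]
\end{theorem}

\begin{coro}\label{cor:critical}
Fix $\eps,p_0\in(0,1)$ and $c\ge0$. For a sufficiently large constant $d$ and $d/n\le p\le p_0$, the probability $\Pi((1+\eps)L,cL^2)$ tends to $1$ if $c>2\eps$, and to $0$ if $c\le2\eps$.
\end{coro}
Indeed, the case $c>2\eps$ is contained in Corollary~\ref{cor:size}. For $c=2\eps$ we have $k^*+K/p\le(1+\eps)L$ once $d$ is large, because $\lambda/p$ is bounded. Smaller $c$ follow by monotonicity.

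The constant $K$ depends on $c$. For budgets $q=o(L^2)$ we only prove the error $O(\Delta)$ of Corollary~\ref{cor:size}, and we leave open the size to within $O(1/p)$ in that regime.

\subsection{Very Dense Graphs}
\begin{theorem}\label{thm:verydense}
Fix $\theta>0$ with $2/\theta\notin\mathbb Z$, and let $p=1-n^{-\theta}$ and $T:=\lfloor2/\theta\rfloor$. For an integer $k$ with $1/\theta+1<k\le T+1$, put
\[
q_k:=\binom k2-\binom{T+2-k}{2}.
\]
Then $\Pi(k,q_k)\to1$ and $\Pi(k,q_k-1)\to0$.
\end{theorem}
Smaller $k$ are reached by the greedy algorithm, and for larger $k$ there is whp no independent $k$-set.

\section{Overview of Technical Arguments}
This section is informal. Suppose that $c=2\gamma$ with $\gamma<\min\{1,\eps\}$, and say that an event of probability $b^{-zL^2}$ has \emph{cost} $z$.

\paragraph{Counting Queried Pairs Once} We stop the algorithm when it has accepted $(1-\gamma)L$ vertices, and continue it on $m$ graphs that agree on the revealed pairs and are otherwise independent. The first moment calculation of~\cite{GKW} omits all queried pairs, since these are shared by the $m$ graphs. But a queried pair must still be a non-edge, and this can be counted for the first output that uses it.

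We therefore expose the outputs in order. Suppose that the current one has $yL$ \emph{old} vertices, meaning that they were accepted before the stopping time or belong to an earlier output. Every pair with a new vertex is used for the first time. After summing over the new vertices, these pairs cost $(\eps^2-(y-1)^2)/2$.

\paragraph{Where the Budget Enters} A pair of old vertices is counted again if it was not revealed at the stopping time, because such pairs are resampled. By the budget, these pairs cost at least $y^2/2-(1-\gamma)^2/2-2\gamma$. If $1-\gamma\le y\le1+\gamma$, the first cost is already at least $(\eps^2-\gamma^2)/2$. If $y>1+\gamma$, the two costs add up to at least $(\eps^2-\gamma^2)/2+(y-1-\gamma)$. So each output costs at least $(\eps^2-\gamma^2)/2$, whatever its overlap with the others.

\paragraph{The Second-Order Term} The choice of the old vertices contributes a factor of about $m^{2\gamma L}$, which is too large for Theorem~\ref{thm:second}. We treat outputs that are almost entirely old separately, using the Kleitman--Winston method~\cite{KW} and two-round exposure.

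\paragraph{Achievability} We run the greedy-then-search algorithm of~\cite{GKW} up to size $(1+\gamma)L$, and then resume the greedy algorithm on untouched vertices. The last phase reaches $(1+\eps)L$ at cost $\int_\gamma^\eps z\,dz=(\eps^2-\gamma^2)/2$.

\section{Impossibility Result: Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}
We use the following routine estimates, proved in Appendix~\ref{apx:basic}, often without comment.
\begin{lemma}\label{lem:basic}
Let $p$ satisfy~\eqref{eq:range} with $d\ge16$. Then:
\begin{enumerate}\itemsep0pt
\item[(i)] $1/\lambda\le1/p\le1+1/\lambda\le\Delta$ and $\lambda/p\le b$; also $L\le\ell/p$ and $\log n\le\ell/p$.
\item[(ii)] $\min\{\ell,L\}\ge\log d$ and $\delta\le(1+\log\log d)/\log d$.
\item[(iii)] $\binom nj\le e^z(n/z)^j$ for all $j\ge0$ and $z>0$. In particular, $\binom nj\le e^{1/p}b^{jL}$.
\item[(iv)] If $m\ge\ell^2$ and $x\le2L$, then $\binom nx^{1/m}\le e^{3/p}$.
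\end{enumerate}
\end{lemma}

\subsection{Stopping time and hidden pairs}\label{sec:stop}
This subsection and the next apply to every $p\in(0,1)$. By conditioning on the seed, it suffices to prove bounds that hold uniformly for deterministic algorithms. Fix such an algorithm, a real $q\ge0$ and integers $0\le x\le k\le n$, and put $\beta:=k-x$.

Let $\cE$ be the event that $|\cA(G)|\ge k$ and the charge is at most $q$. On $\cE$, let $A$ be the set of the first $x$ accepted vertices and $B$ the set of the next $\beta$.

Let $\tau$ be the round in which the $x$-th vertex is accepted. We set $\tau=0$ if $x=0$, and $\tau=n$ if there is no such round. Let $\cF$ be the $\sigma$-field generated by the transcript of the first $\tau$ rounds. A pair is \emph{hidden} if it is not revealed in these rounds. Whether a given transcript occurs depends only on the pairs revealed in it. Hence, given $\cF$, the hidden pairs are edges independently with probability $p$.

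Write $h(Y)$ for the number of hidden pairs inside a vertex set $Y$. The vertices of $B$ are probed after round $\tau$. So a pair in $A\cup B$ that meets $B$ and is not hidden has been queried, and is charged. It follows that on $\cE$,
\begin{equation}\label{eq:hidden}
h(Y)\ge\Bigl(\tbinom{|Y|}2-\tbinom x2-q\Bigr)_+\qquad\text{whenever }A\subseteq Y\subseteq A\cup B.
\end{equation}

\subsection{Comparison argument via correlated random graphs}
For integers $m\ge1$ and $0\le J\le\beta$, define
\begin{align*}
f(y)&:=\tbinom k2-\tbinom y2+\Bigl(\tbinom y2-\tbinom x2-q\Bigr)_+,\\
W_J&:=\sum_{i=0}^{\beta-J}\binom{m\beta}{i}\binom{n}{\beta-i}b^{-f(x+i)},\\
\rho_J&:=\max_{U\subseteq[n],\;|U|\le m\beta}\Pr\bigl[\cE\text{ and }|B\setminus U|<J\bigm|\cF\bigr].
\end{align*}
Note that $\rho_0=0$.

\begin{proposition}\label{prop:key}
We have $\Pr[\cE]\le\EE[\rho_J]+\binom nx^{1/m}W_J$.
\end{proposition}

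\begin{proof}
Let $G_1,\dots,G_m$ agree with $G$ on the revealed pairs, and resample each hidden pair independently in each $G_j$. Given $\cF$, these graphs are independent and have the conditional law of $G$. The algorithm has the same first $\tau$ rounds on all of them.

Let $\cE_j$ be the event $\cE$ for $G_j$. Let $B_j$ be the corresponding set $B$ if $\cE_j$ holds, and $B_j:=\varnothing$ otherwise. Put $U_j:=B_1\cup\dots\cup B_{j-1}$ and
\[
\cS:=\bigcap_{j=1}^m\bigl\{\cE_j\text{ and }|B_j\setminus U_j|\ge J\bigr\}.
\]

\emph{Lower bound on $\Pr[\cS]$.} Given $\cF$ and $G_1,\dots,G_{j-1}$, the set $U_j$ is fixed and has size at most $m\beta$. So the $j$-th event in $\cS$ has conditional probability at least $(\Pr[\cE\mid\cF]-\rho_J)_+$. By Jensen's inequality,
\begin{equation}\label{eq:Slower}
\Pr[\cS]\ge\EE\bigl[(\Pr[\cE\mid\cF]-\rho_J)_+^m\bigr]\ge\bigl(\Pr[\cE]-\EE[\rho_J]\bigr)_+^m.
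\end{equation}

\emph{Upper bound on $\Pr[\cS]$.} Fix possible values of $A,B_1,\dots,B_m$, and define the deterministic sets
\[
Y_j:=A\cup(B_j\cap U_j),\qquad N_j:=\tbinom{A\cup B_j}{2}\setminus\tbinom{Y_j}{2},\qquad N:=N_1\cup\dots\cup N_m.
\]
Each pair in $N_j$ contains a vertex outside $A\cup U_j$. Hence $N_1,\dots,N_m$ are pairwise disjoint. If $\cS$ occurs with these values, then:
\begin{enumerate}\itemsep0pt
\item[(a)] each $Y_j$ satisfies the inequality in~\eqref{eq:hidden};
\item[(b)] for each $j$, no pair of $N_j$ and no hidden pair inside $Y_j$ is an edge of $G_j$.
\end{enumerate}
Event (a) is $\cF$-measurable. Given $\cF$, event (b) is impossible if $N$ contains a revealed edge. Otherwise it prescribes one independent non-edge for each hidden pair of $N$, and $h(Y_j)$ further ones in each $G_j$. In both cases
\[
\Pr[\text{(b)}\mid\cF]=\Pr[N\text{ contains no edge of }G\mid\cF]\cdot b^{-\sum_jh(Y_j)}.
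\]
On (a) we bound each $h(Y_j)$ from below by~\eqref{eq:hidden}, and then take expectations. The set $N$ is deterministic, so it contains no edge of $G$ with probability $b^{-|N|}$. Since $|N_j|=\binom k2-\binom{|Y_j|}2$, we obtain
\[
\Pr[\text{(a) and (b)}]\le\prod_{j=1}^mb^{-f(|Y_j|)}.
\]

There are $\binom nx$ choices of $A$. Given $A,B_1,\dots,B_{j-1}$, at most $\binom{m\beta}i\binom n{\beta-i}$ choices of $B_j$ have $|B_j\cap U_j|=i$. For these $|Y_j|=x+i$, and $\cS$ requires $i\le\beta-J$. Summing over $B_m,\dots,B_1,A$ in this order gives $\Pr[\cS]\le\binom nxW_J^m$. Together with~\eqref{eq:Slower}, this proves the proposition.
\end{proof}

\subsection{Completing the proof of the upper bound}
Put $a:=\eps L$ and $g:=\gamma L$. Since $(np)^L=b^{L^2}$, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:goal}
\Pi(L+a,\,cL^2)=b^{-(a^2-g^2)/2+O(\Delta(a+\Delta))}.
\end{equation}
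The upper bound is trivial if $g=a$, so assume that $\gamma=\min\{c/2,1\}$. Let $k:=\lceil L+a\rceil$ and $\varphi(y):=(y-L-1/2)^2/2$. Then $\varphi(k)\ge(a^2-a)/2$, and for all integers $y,y'\ge0$,
\begin{equation}\label{eq:phi}
\tbinom{y'}2-\tbinom y2=\varphi(y')-\varphi(y)+(y'-y)L.
\end{equation}

If $c\ge2$, then $g=L$. The expected number of independent $k$-sets is at most
\[
e^{1/p}b^{kL-\binom k2}=e^{1/p}b^{\varphi(0)-\varphi(k)}.
\]
As $\varphi(0)\le(g+1)^2/2$ and $e^{1/p}\le b^{\Delta^2}$, this gives the upper bound in~\eqref{eq:goal}.

Now let $c<2$, so that $q:=cL^2=2gL$. Choose
\[
x:=\lfloor L+1/2-g\rfloor,\qquad g':=L+1/2-x\in[g,g+1),\qquad m:=\lceil\ell^2\rceil.
\]
Then $0\le x\le k$ and $\beta\le2a+2$. We claim that
\begin{equation}\label{eq:gap}
f(y)-(k-y)L\ge\varphi(k)-g'^2/2\qquad\text{for all }x\le y\le k.
\end{equation}
By~\eqref{eq:phi}, the left side equals
\[
\varphi(k)-\varphi(y)+\bigl(\varphi(y)-\varphi(x)+(y-x-2g)L\bigr)_+.
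\]
If $y\le x+2g'$, then $\varphi(y)\le g'^2/2$. If $y>x+2g'$, then the last term is at least $\varphi(y)-\varphi(x)$, and $\varphi(x)=g'^2/2$. This proves~\eqref{eq:gap}.

We have $\binom{m\beta}i\le m^i\beta^i/i!$, and so $\sum_{i\le\beta}\binom{m\beta}i\le(em)^\beta$. By Lemma~\ref{lem:basic}(iii) and~\eqref{eq:gap},
\[
W_0\le e^{1/p}(em)^\beta\,b^{-\varphi(k)+g'^2/2}.
\]
Proposition~\ref{prop:key} with $J=0$ and Lemma~\ref{lem:basic}(iv) now give
\[
\Pr[\cE]\le e^{4/p}(em)^{2a+2}\,b^{-(a^2-g^2)/2+O(a+1)}.
\]
Since $e^{1/p}\le b^{\Delta^2}$ and $em=b^{O(\Delta)}$, the upper bound in~\eqref{eq:goal} follows.\qed

\section{Second-Order Impossibility: Upper Bound in Theorem~\ref{thm:second}}\label{sec:second}
Let $\gamma:=c/2\in(0,1)$, $q:=2\gamma L^2$ and $\kappa:=K/p$. We choose $K\ge4$ large in terms of $\gamma$, and then $d$ large in terms of $\gamma$ and $K$. We apply Proposition~\ref{prop:key} with
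\begin{align*}
x&:=\lfloor(1-\gamma)L-(1+\gamma)u+\kappa\rfloor,&m&:=\lceil\ell^2\rceil,\\
k&:=\lceil(1+\gamma)L-(1-\gamma)u+\kappa\rceil=\lceil k^*+K/p\rceil,&J&:=\lceil2\log_bm+\kappa\rceil.
\end{align*}
The numbers $u,\kappa,J$ are all $O(K\delta L)$. So for large $d$,
\[
0\le x\le k\le2L,\qquad J\le\beta,\qquad k-J\ge t:=\lceil(1+\gamma/2)L\rceil.
\]
The definitions also give
\begin{equation}\label{eq:betamid}
\beta\ge2\gamma(L+u)\qquad\text{and}\qquad(k+x-1)/2\ge L-u+\kappa-1.
\end{equation}
Since $(\log\ell)^2\le\ell$, we have $u^2\le L/\lambda$. Also $1+1/\lambda\le2/p\le\kappa/2$. Hence
\begin{equation}\label{eq:slack}
\tbinom k2-\tbinom x2-q=\beta\cdot\frac{k+x-1}2-2\gamma L^2\ge2\gamma\bigl(L(\kappa-1)-u^2\bigr)\ge\gamma\kappa L.
\end{equation}

\subsection{Outputs with many new vertices}
\begin{lemma}\label{lem:W}
If $K$ is large in terms of $\gamma$, then $W_J\le\exp(-\gamma K\ell/(2p))$.
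\end{lemma}
\begin{proof}
Let $0\le i\le\beta-J$ and $z:=\beta-i\ge J$. By~\eqref{eq:betamid},
\[
f(x+i)\ge z(k+x+i-1)/2\ge z(L-u+\kappa-1)+iz/2.
\]
We have $\binom{m\beta}i\le e^\beta m^i$ and $\binom nz\le e^\beta(n/\beta)^z$, where
\[
\frac n\beta\le\frac n{\gamma L}=\frac1\gamma\cdot\frac{np}\ell\cdot\frac\lambda p\le\frac{b^{L-u+1}}\gamma.
\]
The choice of $J$ gives $mb^{-z/2}\le b^{-\kappa/2}$, and $\kappa-2\ge\kappa/2$. So the $i$-th term of $W_J$ is at most
\[
e^{2\beta}\gamma^{-z}\,b^{-z(\kappa-2)}\bigl(mb^{-z/2}\bigr)^i\le(e^2/\gamma)^\beta\,b^{-\kappa\beta/2}.
\]
There are at most $2^\beta$ terms, and $b^{\kappa/4}\ge e^{K/4}\ge2e^2/\gamma$ for large $K$. Thus $W_J\le b^{-\kappa\beta/4}\le b^{-\gamma\kappa L/2}$, as required.
\end{proof}

\subsection{Counting estimate for outputs with few new vertices}
Define $p'$ by $1-p'=(1-p)^{1-\gamma/4}$. By concavity, $p'\ge3p/4$. Let $G'\sim\G(n,p')$. For an $x$-set $A$ and a set $U$, let $Z(A,U)$ count the $\beta$-sets $B\subseteq[n]\setminus A$ such that $|B\setminus U|<J$ and $A\cup B$ is independent in $G'$. Let $Z$ be the maximum of $Z(A,U)$ over all $A$ and all $U$ with $|U|\le m\beta$.

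\begin{lemma}\label{lem:count}
We have $\EE[Z]\le\exp(C_1\ell/p)$, where $C_1$ depends only on $\gamma$.
\end{lemma}
\begin{proof}
Let $s:=\lceil100\ell/(\gamma p)\rceil$, so that $s\ge100L/\gamma$. Consider two properties of $G'$:
\begin{enumerate}\itemsep0pt
\item[(P1)] every $s$-set spans at least $\frac{p'}2\binom s2$ edges;
\item[(P2)] for every $t$-set, fewer than $s$ other vertices have no neighbor in it.
\end{enumerate}
By the Chernoff bound $\Pr[X\le\EE[X]/2]\le e^{-\EE[X]/8}$ for binomial $X$, property (P1) fails with probability at most
\[
\tbinom ns e^{-ps^2/32}\le\exp(1/p-2s\ell).
\]
Since $(1-\gamma/4)(1+\gamma/2)\ge1+\gamma/8$, property (P2) fails with probability at most
\[
\tbinom nt\tbinom ns(1-p')^{ts}\le\exp(2/p+t\ell-\gamma s\ell/8).
\]
Both bounds are at most $\exp(2/p-10L\ell)$. We always have $Z\le\binom n\beta\le\exp(1/p+2L\ell)$. So the failure of (P1) or (P2) contributes at most $2e^{3/p}$ to $\EE[Z]$.

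Now assume (P1) and (P2), and fix $A$ and $U$. Note that $|U|\le4\ell^2L$. Let $B$ be counted by $Z(A,U)$, and put $O:=B\cap U$. Then $|A\cup O|\ge t$. By (P2), each $O$ leaves at most $2^s$ choices for $B\setminus U$.

It remains to count the independent sets $O\subseteq U$. We use the Kleitman--Winston procedure~\cite{KW,Samotij}. Start with $S:=U$. While $|S|\ge s$, take the first vertex $v$ of maximum degree in $G'[S]$. If $v\notin O$, delete $v$ from $S$. If $v\in O$, record $v$ and delete it from $S$ together with its neighbors.

By (P1) and averaging, $v$ has at least $\frac{p'}2(|S|-1)\ge p|S|/4$ neighbors in $S$. As $|U|\le4\ell^2s$, at most $w:=\lceil(4/p)\log(4\ell^2)\rceil$ vertices are recorded. The set of recorded vertices determines the whole run, and the rest of $O$ lies in the final set $S$, which has fewer than $s$ elements. Since $p|U|\le4\ell^3$, we conclude that
\[
Z(A,U)\le4^s\sum_{i\le w}\binom{|U|}i\le4^s(4\ell^3)^w\sum_{i\le w}\frac{p^{-i}}{i!}\le4^s(4\ell^3)^we^{1/p}.
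\]
The logarithm of the right side is $O(\ell/(\gamma p)+(\log\ell)^2/p)=O(\ell/(\gamma p))$.
\end{proof}

\subsection{Completing the proof}
Write $G=G'\cup G''$, where $G''\sim\G(n,p'')$ is independent of $G'$ and $1-p''=(1-p)^{\gamma/4}$. The algorithm sees only $G$. Given $\cF$, the hidden pairs are edges of $G'$ independently with probability $p'$, and every revealed non-edge of $G$ is a non-edge of $G'$. So every vertex set $I$ satisfies
\[
\Pr[I\text{ is independent in }G\mid\cF]\le b^{-\gamma h(I)/4}\,\Pr[I\text{ is independent in }G'\mid\cF].
\]
Indeed, equality holds if $I$ contains no revealed edge of $G$, and otherwise the left side is zero.

On $\cE$ the set $A$ is determined by $\cF$, and $h(A\cup B)\ge\gamma\kappa L$ by~\eqref{eq:hidden} and~\eqref{eq:slack}. For each fixed $U$, a union bound over $B$ therefore gives
\[
\Pr\bigl[\cE\text{ and }|B\setminus U|<J\bigm|\cF\bigr]\le b^{-\gamma^2\kappa L/4}\,\EE[Z\mid\cF].
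\]
The right side does not depend on $U$, so it bounds $\rho_J$. By Proposition~\ref{prop:key} and Lemmas~\ref{lem:basic}(iv), \ref{lem:W} and~\ref{lem:count},
\[
\Pr[\cE]\le\exp\Bigl(\bigl(C_1-\tfrac{\gamma^2K}4\bigr)\frac\ell p\Bigr)+\exp\Bigl(\frac3p-\frac{\gamma K\ell}{2p}\Bigr).
\]
For $K$ large in terms of $\gamma$, this is at most $e^{-\ell/p}=(np)^{-1/p}\le1/n$.\qed

\section{Achievability Results}\label{sec:lower}
Split $[n]$ into sets $X_1,X_2,X_3$, each of size at least $n/4$. Given integers $x,\beta\ge0$, the deterministic algorithm $\cA_{x,\beta}$ has three phases. The first two follow~\cite[Section~6]{GKW}.
\begin{itemize}\itemsep0pt
\item \textbf{Greedy phase.} Probe $X_1$ in order. Accept each vertex with no accepted neighbor, as long as fewer than $x$ vertices have been accepted. Call the resulting set $A$.
\item \textbf{Search phase.} On probing the first vertex of $X_2$, query all pairs inside $X_2$ and all pairs between $A$ and $X_2$. Let $B$ be the first $\beta$-subset of $X_2$ for which $A\cup B$ is independent, or $B:=\varnothing$ if there is none. Probe all of $X_2$, accepting exactly the vertices of $B$.
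\item \textbf{Final phase.} Probe $X_3$ in order, and accept each vertex with no accepted neighbor.
\end{itemize}
The charge is at most $x\beta+\binom\beta2$ on every input.

\subsection{A uniform bound on the independence number}
The search phase needs a bound on the independence number $\alpha(\G(r,p))$ that is uniform in $p$. We combine the second moment method with concentration, as in~\cite{Frieze} and~\cite[Chapter~7]{JLR}.

We use Talagrand's inequality in the following form~\cite[Theorem~7.7.1]{AS}. Let $X$ be a function of independent coordinates that changes by at most $1$ when one coordinate changes. Suppose that whenever $X\ge s$, the values of some $s$ coordinates certify this. Then
\begin{equation}\label{eq:tal}
\Pr[X\le s-z]\cdot\Pr[X\ge s]\le e^{-z^2/(4s)}\qquad\text{for all }z\ge0.
\end{equation}
This applies to the independence number, with one coordinate for the edges from each vertex to earlier vertices.

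\begin{lemma}\label{lem:alpha}
If $s\ge1$ and $r\ge16s\,b^{s/2+1}$ are integers, then
\[
\Pr\bigl[\alpha(\G(r,p))<s-3/p\bigr]\le\min\bigl\{s\,b^{-s/4},\;2e^{-1/(\lambda^2s)}\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $Q$ count the independent $s$-sets. Two uniformly random $s$-sets share exactly $i$ vertices with probability at most $\binom si(s/r)^i$. Hence
\[
\frac{\EE[Q^2]}{\EE[Q]^2}\le\sum_{i=0}^s\binom si\Bigl(\frac sr\Bigr)^ib^{\binom i2}\le\sum_{i=0}^s\binom si(16b)^{-i}b^{-i(s-i)/2}.
\]
The terms with $i\le s/2$ sum to at most $e^D$, where $D:=s\,b^{-s/4}/16$. The others sum to at most $\eta:=2^{-s}b^{-s/2}$. By the Cauchy--Schwarz inequality, $\Pr[Q>0]\ge1/(e^D+\eta)$. This gives $\Pr[Q=0]\le D+\eta\le s\,b^{-s/4}$, which proves the first bound.

It also gives $\Pr[Q>0]\ge e^{-D}/2$. Since $z^2e^{-z/4}\le16$ for $z\ge0$, we have $D\le1/(\lambda^2s)$. Now~\eqref{eq:tal} with $z=3/p\ge3/\lambda$ yields the second bound.
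\end{proof}

\subsection{The first two phases}
Put $M:=L-u-12/p$. For large $d$ we have $M\ge L-13\Delta\ge0$.

\begin{proposition}\label{prop:alg}
Let $p$ satisfy~\eqref{eq:range}, where $d$ is a sufficiently large absolute constant. Let $s$ be an integer with $s=0$ or $20\Delta\le s\le2M$, and put
\[
x:=\lfloor M-s/2\rfloor,\qquad\beta:=\lceil s-3/p\rceil_+.
\]
Then $\cA_{x,\beta}$ has budget $sM$. With probability $1-o(1)$, uniformly in $s$, it has accepted $x+\beta\ge M+s/2-4/p$ vertices at the end of the search phase.
\end{proposition}
\begin{proof}
Since $\beta\le s$, the charge is at most $s(x+s/2)\le sM$. The bound on $x+\beta$ follows from the definitions.

We have $b^{12/p}\ge e^6b\ge400b$, and therefore
\[
\mu:=\tfrac14nb^{-x}\ge\tfrac14(\ell/p)\,b^{12/p+s/2}\ge100(\ell/p)\,b^{s/2+1}.
\]
In particular $\mu\ge100\log n$ and $\mu/2\ge\max\{x,16s\,b^{s/2+1}\}$. By the Chernoff bound, a binomial variable with parameters $|X_i|$ and $b^{-x}$ is at least $\mu/2$ with probability at least $1-n^{-12}$.

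Until $x$ vertices are accepted, each vertex of $X_1$ is accepted with conditional probability at least $b^{-x}$. So $|A|=x$ with probability at least $1-n^{-12}$. This settles the case $s=0$.

Let $s>0$ and condition on $G[X_1]$, with $|A|=x$. Let $R$ be the set of vertices in $X_2$ with no neighbor in $A$. Its size is binomial with parameters $|X_2|$ and $b^{-x}$, so $|R|\ge16s\,b^{s/2+1}$ with probability at least $1-n^{-12}$. Given $R$, we have $G[R]\sim\G(|R|,p)$. It remains to check that the bound in Lemma~\ref{lem:alpha} is $o(1)$. Note that $\log n\le\ell+\log(1+1/\lambda)$.
\begin{itemize}\itemsep0pt
\item If $\lambda\ge\ell^{-2}$, then $\ell\to\infty$ with $n$. Here $s\le2L\le2\ell^3$ and $s\ge20u$, so $s\,b^{-s/4}\le2\ell^{-2}$.
\item If $\lambda<\ell^{-2}$, then $\lambda\to0$ as $n\to\infty$. Here $\lambda^2s\le2\lambda\ell\le2\sqrt\lambda$, so $e^{-1/(\lambda^2s)}\to0$.\qedhere
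\end{itemize}
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:second}]
Let $\gamma:=c/2$ and $s:=\lfloor2\gamma(L+u)\rfloor$. For $d$ large in terms of $c$, Proposition~\ref{prop:alg} applies. The budget is $sM\le2\gamma(L+u)(L-u)\le cL^2$. The output whp has size at least
\[
M+s/2-4/p\ge L-u+\gamma(L+u)-17/p=k^*-17/p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Recall that $a=\eps L$ and $g=\gamma L\le\min\{a,L,cL/2\}$. Take $s:=\lfloor2\min\{g,M\}\rfloor$ if this is at least $20\Delta$, and $s:=0$ otherwise. Then $sM\le2gL\le cL^2$ and $s/2\ge g-24\Delta$. By Proposition~\ref{prop:alg}, with probability $1-o(1)$ the search phase ends with
\begin{equation}\label{eq:aftersearch}
y:=x+\beta\ge L+g-41\Delta
\end{equation}
accepted vertices. Since $n\ge d$, this probability is at least $1/2$ when $d$ is large.

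Let $k:=\lceil L+a\rceil\le3\ell^2/p$. Divide $X_3$ into $k$ consecutive blocks, each of size at least
\[
w:=\lfloor n/(4k)\rfloor\ge np/(24\ell^2)\ge b^{L-6\Delta}.
\]
No pair meeting $X_3$ is queried. So if exactly $j$ vertices have been accepted at the start of a block, the block adds a vertex with conditional probability at least
\[
1-(1-b^{-j})^w\ge\tfrac12\min\{1,wb^{-j}\}\ge\tfrac12\,b^{-(j-L+6\Delta)_+}.
\]
Use one block for each $j=y,\dots,k-1$; nothing is required of that block if the size already exceeds $j$. Then
\[
\Pr\bigl[|\cA_{x,\beta}(G)|\ge k\bigr]\ge\tfrac12\prod_{j=y}^{k-1}\tfrac12\,b^{-(j-L+6\Delta)_+}.
\]
By~\eqref{eq:aftersearch}, the product has at most $a+42\Delta$ factors, and
\[
\sum_{j=y}^{k-1}(j-L+6\Delta)_+\le\sum_{j=y}^{k-1}(j-L+41\Delta)\le\int_g^{a+42\Delta}z\,dz=\frac{a^2-g^2}2+O\bigl(\Delta(a+\Delta)\bigr).
\]
As $2\le b^\Delta$, this proves the lower bound in~\eqref{eq:goal}.
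\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Put $c:=q/L^2$ and $g:=\min\{q/(2L),L\}$. The first assertion is~\eqref{eq:aftersearch}, applied with $a=g$.

For the second, let $C_0$ be the constant in Theorem~\ref{thm:main}, and apply that theorem with $a:=g+(4C_0+2)\Delta$. This is at most $2L$ for large $d$. We have $(a^2-g^2)/2\ge(2C_0+1)\Delta a$ and $C_0\Delta(a+\Delta)\le2C_0\Delta a$. Hence $\Pi(L+a,q)\le b^{-\Delta^2}$. Finally, $\lambda\Delta^2\ge2\log\ell+1/\lambda$, which tends to infinity because $\ell+1/\lambda\ge\log n$.
\end{proof}

\section{Very Dense Graphs: Proof of Theorem~\ref{thm:verydense}}
Here $b=n^\theta$ and $T<2/\theta<T+1$. The assumption on $k$ gives $1\le T+2-k<k$, so $q_k\ge1$.

\paragraph{Impossibility} Apply Proposition~\ref{prop:key} with $x:=T+2-k$, $q:=q_k-1$, $J=0$ and a constant $m$. The term of $W_0$ with $i=\beta$ is $O(n^{-\theta})$, since $f(k)=1$. If $z:=\beta-i\ge1$, then
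\[
f(x+i)\ge z(k+x-1)/2=z(T+1)/2,
\]
so the $i$-th term is $O(n^{-z(\theta(T+1)/2-1)})$. Thus $W_0=O(n^{-\eta})$, where $\eta:=\min\{\theta,\theta(T+1)/2-1\}>0$ does not depend on $m$. Taking $m>x/\eta$ gives $\Pr[\cE]=O(n^{x/m-\eta})\to0$.

\paragraph{Achievability} Now put $x:=T+1-k$ and $t:=k-x$. Then $0\le x<1/\theta$ and $t\ge2$. Run the greedy phase of Section~\ref{sec:lower} on $X_1$. It whp finds a set $A$ of size $x$; if it does not, accept no further vertex.

Next probe $X_3$ in order, and in the first of these rounds query all pairs that meet $X_2$. Accept the first $v\in X_3$ for which some $(t-1)$-set $B\subseteq X_2$ makes $A\cup\{v\}\cup B$ independent. This can be decided as soon as $v$ is probed. Then probe $X_2$ and accept one such $B$. Only pairs that meet $B$ are charged, so the charge is at most $\binom k2-\binom{x+1}2=q_k$.

It remains to show that $v$ and $B$ exist whp. The sets $R_2\subseteq X_2$ and $R_3\subseteq X_3$ of vertices with no neighbor in $A$ whp have size $\Theta(r)$, where $r:=n^{1-\theta x}$. Given these sets, let $Q$ count the independent $t$-sets with one vertex in $R_3$ and $t-1$ vertices in $R_2$. Grouping pairs of such sets by the size $i$ of their intersection gives
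\[
\frac{\operatorname{Var}[Q]}{\EE[Q]^2}=O\Bigl(\sum_{i=1}^t\bigl(b^{(i-1)/2}/r\bigr)^i\Bigr).
\]
Since $x+(t-1)/2=T/2$, we have $b^{(i-1)/2}/r\le n^{\theta T/2-1}\to0$. By Chebyshev's inequality, $Q>0$ whp.\qed

\begin{thebibliography}{DKM+26}\itemsep0pt
\bibitem[AS16]{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem[BE76]{BE} B.~Bollob\'as and P.~Erd\H{o}s, \emph{Cliques in random graphs}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 419--427.
\bibitem[DDK+26]{DDKMS} A.~Dhawan, N.~U. Dinh, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra and B.~A. \c{S}ahin, \emph{Algorithmic phase transition for large independent sets in dense hypergraphs}, arXiv:2605.05618.
\bibitem[DKM25]{DKM} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g} and N.~Maitra, \emph{Sharp online hardness for large balanced independent sets}, arXiv:2508.20785.
\bibitem[DKM+26]{DKMMW} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao and T.~L.~H. Wee, \emph{Half-optimal induced matchings in random graphs: online and low-degree algorithms}, arXiv:2610.40369.
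\bibitem[FGN+20]{FGNRT} U.~Feige, D.~Gamarnik, J.~Neeman, M.~Z. R\'acz and P.~Tetali, \emph{Finding cliques using few probes}, Random Structures Algorithms 56 (2020), 142--153.
\bibitem[Fri90]{Frieze} A.~M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990), 171--175.
\bibitem[GKW25]{GKW} D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g} and L.~Warnke, \emph{Optimal hardness of online algorithms for large independent sets}, arXiv:2504.11450, version of January 25, 2026.
\bibitem[GM75]{GM} G.~R. Grimmett and C.~J.~H. McDiarmid, \emph{On colouring random graphs}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 313--324.
\bibitem[GRS26]{GRS} D.~Gamarnik, M.~Z. R\'acz and G.~Schoenbach, \emph{Optimal hardness of online algorithms for large common induced subgraphs}, Conference on Learning Theory, PMLR 336 (2026), 2537--2560.
\bibitem[GS17]{GS} D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. 45 (2017), 2353--2376.
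\bibitem[J{\L}R00]{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem[Kar76]{Karp} R.~M. Karp, \emph{The probabilistic analysis of some combinatorial search algorithms}, in Algorithms and Complexity, Academic Press, 1976, 1--19.
\bibitem[KW82]{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982), 167--172.
\bibitem[RV17]{RV} M.~Rahman and B.~Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. 45 (2017), 1543--1577.
\bibitem[Sam15]{Samotij} W.~Samotij, \emph{Counting independent sets in graphs}, European J. Combin. 48 (2015), 5--18.
\bibitem[Wei21]{Wein} A.~S. Wein, \emph{Optimal low-degree hardness of maximum independent set}, Math. Stat. Learn. 4 (2021), 221--251.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:basic}}\label{apx:basic}
Since $d\ge16$, we have $\ell\ge\log d>e$, and hence $u\ge1/\lambda$.

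(i) The inequalities $p\le\lambda\le p/(1-p)$ give $1/\lambda\le1/p\le1+1/\lambda\le\Delta$. It follows that $\lambda/p\le1+\lambda\le b$ and $L\le\ell/p$. Also $\ell/p-\ell\ge1/p-1\ge\log(1/p)$, so $\ell/p\ge\log n$.

(ii) If $p\le1/2$, then $\lambda<1$ and $L\ge\ell\ge\log d$. If $p>1/2$, then $\ell\ge(\log n)/2$ and $\lambda\le(\log n)/d$, so $L\ge d/2\ge\log d$. The bound on $\delta$ follows because $(\log z)/z$ is decreasing for $z\ge e$.

(iii) We have $\binom nj\le(n/z)^j\,z^j/j!\le e^z(n/z)^j$. For the second claim take $z=1/p$ and use $np=b^L$.

(iv) By (iii), $\binom nx^{1/m}\le\exp(1/p+2L/\ell)=\exp(1/p+2/\lambda)\le e^{3/p}$.\qed

\end{document}
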